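\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\title{Contact forms with two simple Reeb orbits:\\ a proof of nondegeneracy without the ECH index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu proved that if a contact form on a closed three-manifold has exactly two simple Reeb orbits, then both are irrationally elliptic. We give a short proof that involves no index theory and no analysis of bifurcating orbits. We change the speed of the flow using a closed one-form on the complement of one orbit. Four formal properties of elementary spectral invariants force the ratio of the two periods to stay irrational, and hence constant. The theorem follows, together with the identities relating periods, rotation numbers, linking and volume.
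\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of results}

Throughout, $Y$ is a closed oriented three-manifold and $\lambda$ is a contact form on $Y$, so $\lambda\wedge d\lambda>0$. We write $\op{vol}(Y,\lambda)=\int_Y\lambda\wedge d\lambda$. The \emph{Reeb vector field} $R$ spans the kernel of $d\lambda$ and satisfies $\lambda(R)=1$. Its closed trajectories are the \emph{Reeb orbits}, and the embedded ones are called \emph{simple}.

Linearizing the flow once around a Reeb orbit $\gamma$ gives a symplectic automorphism $P_\gamma$ of the plane $\ker\lambda_{\gamma(0)}$. The form $\lambda$ is \emph{nondegenerate} if no $P_\gamma$, for $\gamma$ simple or not, has eigenvalue $1$. An orbit is \emph{irrationally elliptic} if $P_\gamma$ has eigenvalues $e^{\pm2\pi i\theta}$ with $\theta\in\R\setminus\Q$.

There are always at least two simple Reeb orbits \cite{onetwo}, and the boundary of an irrational ellipsoid in $\R^4$ has exactly two. Our purpose is to give a simpler proof of the following result of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite[Thm.~1.2]{chhl}.

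\begin{theorem}
\label{thm:main}
If a contact form on a closed three-manifold has exactly two simple Reeb orbits, then both are irrationally elliptic, and the contact form is nondegenerate.
\end{theorem}

The same argument proves the identities of \cite[\S4]{chhl}. The linking number and the Seifert rotation number are recalled in \S\ref{sec:rot}.

\begin{theorem}
\label{thm:identities}
Suppose that $\lambda$ has exactly two simple Reeb orbits $\gamma_1,\gamma_2$, with periods $T_1,T_2$. Then $T_1/T_2$ is irrational, and both orbits are torsion in $H_1(Y;\Z)$. Their Seifert rotation numbers $\rho_i$ and their linking number are
\begin{equation}
\label{eqn:identities}
\rho_i=\frac{T_i^2}{\op{vol}(Y,\lambda)},\qquad
\ell(\gamma_1,\gamma_2)=\frac{T_1T_2}{\op{vol}(Y,\lambda)}.
\end{equation}
\end{theorem}

As in \cite{chhl}, one can then apply the work of Hutchings and Taubes on nondegenerate forms.

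\begin{corollary}
\label{cor:lens}
In this situation $Y$ is $S^3$ or a lens space, the orbits are the cores of a genus one Heegaard splitting, and $\op{vol}(Y,\lambda)=|\pi_1(Y)|\,T_1T_2$.
\end{corollary}

\begin{proof}
The manifold is connected by \cite{onetwo}. For nondegenerate forms the topological assertions are \cite[Thm.~1.3 and \S4.8]{ht}, so Theorem~\ref{thm:main} gives them in general. The two cores have linking number $\pm1/|\pi_1(Y)|$, and \eqref{eqn:identities} gives the volume.
\end{proof}

\subsection{Outline of the proof}

Normalize $T_1=1$, and suppose for this outline that the orbits are torsion. Let $\eta$ be a closed one-form on $Y\setminus\gamma_1$ measuring linking with $\gamma_1$. For small $s\ge0$, the Reeb flow of $\lambda+s\eta$ is a time change of the original flow. If $\eta$ is well chosen, this time change extends continuously over $\gamma_1$, and its two simple periods are
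\[
1+s\rho_1\qquad\text{and}\qquad T_2+s\,\ell(\gamma_1,\gamma_2).
\]

The form $\lambda+s\eta$ is singular along $\gamma_1$, but cutting off the singularity gives contact forms on $Y$ whose spectral invariants converge. The limits are strictly increasing, grow like $\sqrt k$, and are integer combinations of the two periods above. So the ratio of these periods is irrational for every $s$, and is therefore constant. This says that $\rho_1=\ell(\gamma_1,\gamma_2)/T_2$, where $T_2$ is irrational and the linking number is rational. Keeping track of the volume shows that the linking number is nonzero. Hence $\rho_1$ is irrational.

\subsection{Relation to earlier work}

The proof in \cite{chhl} extends the index of embedded contact homology (ECH) to degenerate forms. It bounds the change of this index under perturbation, using a theorem of Bangert and a study of the braids that can bifurcate from an orbit. It then computes the index up to linear error and identifies its quadratic part by a density argument for lattice points. None of these steps is needed here. They are replaced by Gray's theorem and an averaging lemma on the two-torus.

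We use Hutchings's elementary spectral invariants \cite{elem}, and only through the general properties in Proposition~\ref{prop:spectral}. One of these, the Weyl law, rests on the ECH volume theorem \cite{asymp}, which is also the deep input to \cite{chhl}. We do not remove that dependence. The survey \cite[\S1]{survey} lists the topological part of Corollary~\ref{cor:lens} among the results not currently provable with elementary spectral invariants. Our argument shows that they do suffice for the nondegeneracy step; the step due to \cite{ht} still uses ECH.

Several ideas are borrowed. That strictly increasing spectral invariants of sublinear growth force incommensurable periods is due to Cristofaro-Gardiner and Hutchings \cite{onetwo}. Showing that spectral invariants are constant along a deformation, and then comparing volumes, is Irie's method \cite{irie}. The last step, from \eqref{eqn:identities} to Theorem~\ref{thm:main}, is the one in \cite{chhl}.

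The closest construction we know is in Hutchings's paper \cite{freq}, where a contact form is deformed so that periods change by intersection numbers with a surface. There the surface must be transverse to the flow, and the flow must be a rigid rotation near its boundary. Neither is available to us in advance. Our cutoff is also in the spirit of symplectic inflation \cite{lm}, and of Pirnapasov's modification of disk maps near the boundary \cite{pirnapasov}.

\section{Preliminaries}

\subsection{Rotation and linking}
\label{sec:rot}

Let $\gamma$ be a simple Reeb orbit, and scale $\lambda$ so that its period is $1$. Identify a neighborhood $N$ of $\gamma$ with $(\R/\Z)\times\{z\in\mathbb C:|z|<r_0\}$, where $r_0<1$, preserving orientation and so that $\gamma(t)=(t,0)$. Write $z=re^{2\pi i\varphi}$ with $\varphi\in\R/\Z$. A \emph{meridian} is a circle on which $t$ and $r>0$ are constant, oriented by $\varphi$. A \emph{longitude} is a circle on which $z\ne0$ is constant, oriented by $t$.

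The $z$ component of $R$ is $A(t)z+O(r^2)$ with $A(t)$ real linear. Hence
\begin{equation}
\label{eqn:polar}
dt(R)=1+O(r),\qquad dr(R)=O(r),\qquad d\varphi(R)=\omega(t,\varphi)+O(r),
\end{equation}
where $\omega$ is a smooth function on the torus $\mathbb T=(\R/\Z)^2$. Let $\Psi_u$ be the flow on $\mathbb T$ of $R_0=\partial_t+\omega\,\partial_\varphi$. This is the action of the linearized Reeb flow on rays normal to $\gamma$.

The \emph{rotation number} $\theta\in\R$ of $\gamma$ in these coordinates is the translation number of the time one map $G:\R\to\R$ of the equation $\dot\varphi=\omega(t,\varphi)$. Poincar\'e's estimate $|G^m(x)-x-m\theta|\le1$ shows that the functions
\begin{equation}
\label{eqn:h}
h_u=\int_0^u(\omega-\theta)\circ\Psi_v\,dv
\end{equation}
on $\mathbb T$ are bounded uniformly in $u\ge0$. If $\theta$ is irrational, then no ray is periodic under $P_\gamma$. In that case $P_\gamma$ has no real eigenvalue and is conjugate to the rotation through $2\pi\theta$, so $\gamma$ is irrationally elliptic.

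Suppose now that $[\gamma]\in H_1(Y;\Z)$ is torsion. Intersection with a rational two-chain bounded by $\gamma$ defines a \emph{linking class} in $H^1(Y\setminus\gamma;\Q)$. Its value on a meridian is $1$, and its value on a rationally nullhomologous loop $\gamma'$ is the \emph{linking number} $\ell(\gamma,\gamma')\in\Q$. The \emph{Seifert rotation number} of $\gamma$ is $\theta+\ell(\gamma,\gamma')$, where $\gamma'$ is a longitude. It does not depend on the coordinates, and is denoted by $\phi$ in \cite{chhl}.

\subsection{Spectral invariants}

To every contact form $\mu$ on $Y$, degenerate or not, Hutchings \cite{elem} assigns numbers
\[
0<c_1(\mu)\le c_2(\mu)\le\cdots<\infty,
\]
which are unchanged when $\mu$ is pulled back by a diffeomorphism.

For a smooth function $f\ge0$ on $Y$, not identically zero, let $w(\mu,f)$ be the Gromov width of $\{(\sigma,y)\in\R\times Y:0<\sigma<f(y)\}$ with the symplectic form $d(e^\sigma\mu)$. We only need to know that $w(\mu,f)$ is positive, and that it depends only on $f$ and the restriction of $\mu$ to $\{f>0\}$.

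\begin{proposition}[{\cite[Thms.~1.14 and 1.19]{elem}}]
\label{prop:spectral}
For each contact form $\mu$ on $Y$ the following hold.
\begin{description}
\item[(a)] (Conformality and monotonicity) For every smooth $f:Y\to\R$,
\[
e^{\min f}c_k(\mu)\le c_k(e^f\mu)\le e^{\max f}c_k(\mu).
\]
\item[(b)] (Spectrality) $c_k(\mu)$ is the sum of the periods of finitely many Reeb orbits of $\mu$, with repetitions allowed.
\item[(c)] (Closing bound\footnote{This is the Spectral Gap Closing Bound of \cite{elem}, with the definition of $\op{Close}^L$ written out. We take the support of $f$ to be closed, in accordance with the small adjustment to that definition in \cite[\S1]{survey}.}) Let $f\ge0$ be smooth and not identically zero, and let $c_{k+1}(\mu)\le L$. Suppose that no form $e^{\tau f}\mu$ with $\tau\in[0,1]$ has a Reeb orbit of period at most $L$ meeting $\op{supp}(f)$. Then $c_{k+1}(\mu)-c_k(\mu)\ge w(\mu,f)$.
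\item[(d)] (Weyl law) $\lim_{k\to\infty}c_k(\mu)^2/(2k)=\op{vol}(Y,\mu)$.
\end{description}
\end{proposition}

Gray's theorem extends (a) to families in which the contact structure moves.

\begin{lemma}
\label{lem:gray}
Let $\{\mu_u\}_{u\in[0,1]}$ be a smooth family of contact forms on $Y$, with Reeb vector fields $R_{\mu_u}$. If $|\dot\mu_u(R_{\mu_u})|\le\epsilon$ everywhere, then $|\log c_k(\mu_1)-\log c_k(\mu_0)|\le\epsilon$ for all $k$.
\end{lemma}

\begin{proof}
Put $H_u=\dot\mu_u(R_{\mu_u})$. There is a unique vector field $Z_u\in\ker\mu_u$ with $\dot\mu_u+\iota_{Z_u}d\mu_u=H_u\mu_u$. The isotopy $\psi_u$ that it generates satisfies $\psi_1^*\mu_1=e^f\mu_0$, where $f=\int_0^1H_u\circ\psi_u\,du$. Apply Proposition~\ref{prop:spectral}(a).
\end{proof}

\section{Spectral invariants and time changes}
\label{sec:time}

In this section $\lambda$ has exactly two simple Reeb orbits $\gamma_1,\gamma_2$, with periods $T_1=1$ and $T_2$. Write $V=\op{vol}(Y,\lambda)$. We use the notation of \S\ref{sec:rot} for $\gamma=\gamma_1$, with $N$ disjoint from $\gamma_2$.

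Fix a class $\kappa\in H^1(Y\setminus\gamma_1;\R)$. Let $a$, $b$ and $n$ be its values on a meridian, on a longitude and on $\gamma_2$, and assume that $a\ge0$. Put
\[
\rho=a\theta+b,\qquad T_1(s)=1+s\rho,\qquad T_2(s)=T_2+sn.
\]
We will prove the following.

\begin{proposition}
\label{prop:limit}
There are $s_0>0$ and continuous functions $\bar c_k:[0,s_0]\to(0,\infty)$, for $k\ge1$, such that for each $s\in[0,s_0]$ the numbers $T_i(s)$ are positive and:
\begin{description}
\item[(a)] $\bar c_k(s)\in\Z\,T_1(s)+\Z\,T_2(s)$.
\item[(b)] $\bar c_k(s)<\bar c_{k+1}(s)$.
\item[(c)] $\lim_{k\to\infty}\bar c_k(s)^2/(2k)=V+2as+a\rho s^2$.
\end{description}
\end{proposition}

The only local information required is an angular form near $\gamma_1$ that almost vanishes on $R$. Lengths of vectors are measured in a fixed Riemannian metric on $Y$.

\begin{lemma}
\label{lem:angle}
There is a smooth closed one-form $\alpha$ on $N\setminus\gamma_1$, cohomologous to $d\varphi-\theta\,dt$, such that $\alpha(\partial_\varphi)>0$ and
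\[
\alpha(R)\longrightarrow0,\qquad |X-R|\longrightarrow0
\]
uniformly as $r\to0$. Here $X$ is the vector field determined by $dt(X)=1$ and $dr(X)=\alpha(X)=0$.
\end{lemma}

We prove this in \S\ref{sec:angle}, and assume it until then.

\subsection{The contact forms}

On $N\setminus\gamma_1$, the closed form $a\alpha+\rho\,dt$ has the same periods as $\kappa$. So after shrinking $N$ we can represent $\kappa$ by a closed form $\eta$ on $Y\setminus\gamma_1$ with
\[
\eta=a\alpha+\rho\,dt\quad\text{on }N\setminus\gamma_1.
\]
By Lemma~\ref{lem:angle}, the function $\eta(R)$ extends to a continuous function $F$ on $Y$, equal to $\rho$ on $\gamma_1$. Choose $s_0>0$ with $s_0\max|F|\le1/2$. From now on $s\in[0,s_0]$.

The continuous vector field $R/(1+sF)$ has the same trajectories as $R$, up to parametrization. Its simple closed orbits are thus $\gamma_1$ and $\gamma_2$, and their periods are
\begin{equation}
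\label{eqn:periods}
\int_{\gamma_i}(1+sF)\lambda=T_i(s)>0.
\end{equation}
On $Y\setminus\gamma_1$ it is the Reeb vector field of the contact form $\lambda+s\eta$.

For $0<\delta<r_0$, a \emph{$\delta$-cutoff} is a smooth nondecreasing function $\chi(r)$ that equals $0$ near $r=0$ and equals $1$ for $r\ge\delta$. The $\delta$-cutoffs form a convex set, which shrinks as $\delta$ decreases. Define smooth one-forms on $Y$ by
\[
\beta_\chi=\begin{cases}a\chi(r)\,\alpha+\rho\,dt&\text{on }N,\\ \eta&\text{on }Y\setminus N,\end{cases}
\qquad\qquad
\lambda_{s,\chi}=\lambda+s\beta_\chi.
\]
Put $\epsilon(\delta)=3as_0\sup_{0<r\le\delta}|\alpha(R)|$, which tends to $0$ with $\delta$.

\begin{lemma}
\label{lem:forms}
If $\delta$ is small enough, then $\lambda_{s,\chi}$ is a contact form for every $s$ and every $\delta$-cutoff $\chi$. Moreover:
\begin{description}
\item[(a)] As $\delta\to0$, its Reeb vector field converges to $R/(1+sF)$, uniformly on $Y$ and uniformly in $s$ and $\chi$.
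\item[(b)] As $\delta\to0$, we have $\op{vol}(Y,\lambda_{s,\chi})\to V+2as+a\rho s^2$.
\item[(c)] For any two $\delta$-cutoffs $\chi,\widetilde\chi$, and all $k$ and $s$,
\[
|\log c_k(\lambda_{s,\chi})-\log c_k(\lambda_{s,\widetilde\chi})|\le\epsilon(\delta).
\]
\end{description}
\end{lemma}

\begin{proof}
Let $\Omega=\lambda\wedge d\lambda$ and $\nu=\chi'(r)\,dt\wedge dr\wedge\alpha$. The three-form $\nu$ is supported in a compact subset of $\{0<r\le\delta\}$. It is a nonnegative multiple of $\Omega$ because $\alpha(\partial_\varphi)>0$, and $\int_Y\nu=1$ because $\alpha$ has integral $1$ on each meridian. We have $d\lambda=\iota_R\Omega$ and $d\beta_\chi=a\,\iota_X\nu$. Writing $sa\nu=q\Omega$ with $q\ge0$, we get
\[
d\lambda_{s,\chi}=(1+q)\,\iota_W\Omega,\qquad\text{where}\quad W=\frac{R+qX}{1+q}.
\]
The function $q$ may be very large. However, $W$ equals $R$ outside $\{0<r\le\delta\}$, and is a convex combination of $R$ and $X$ inside. Since $\alpha(X)=0$, this gives
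\begin{equation}
\label{eqn:alphaW}
|\alpha(W)|\le|\alpha(R)|.
\end{equation}

By Lemma~\ref{lem:angle}, as $\delta\to0$ we have $W\to R$ and $\beta_\chi(W)\to F$, uniformly on $Y$ and in $s$ and $\chi$. For the second limit, note that $\beta_\chi(W)=F$ outside $\{r\le\delta\}$, while inside it both $F$ and $\beta_\chi(W)=a\chi\,\alpha(W)+\rho\,dt(W)$ are uniformly close to $\rho$. Hence $\lambda_{s,\chi}(W)\to1+sF\ge1/2$, and for small $\delta$ we have $\lambda_{s,\chi}(W)\ge1/3$. Since
\[
\lambda_{s,\chi}\wedge d\lambda_{s,\chi}=(1+q)\,\lambda_{s,\chi}(W)\,\Omega,
\]
the form $\lambda_{s,\chi}$ is contact, with Reeb vector field $W/\lambda_{s,\chi}(W)$. This proves (a).

By Stokes's theorem,
\[
\begin{split}
\op{vol}(Y,\lambda_{s,\chi})&=V+2s\int_Y\lambda\wedge d\beta_\chi+s^2\int_Y\beta_\chi\wedge d\beta_\chi\\
&=V+2as\int_Y\lambda(X)\,\nu+a\rho s^2.
\end{split}
\]
Since $\lambda(X)\to1$ as $r\to0$, this proves (b).

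For (c), join $\chi$ to $\widetilde\chi$ by a line segment of $\delta$-cutoffs. The resulting path of contact forms has derivative $sa(\widetilde\chi-\chi)\alpha$. By \eqref{eqn:alphaW} and the lower bound $1/3$, its value on the Reeb vector field of any form in the path is at most $\epsilon(\delta)$ in absolute value. Now apply Lemma~\ref{lem:gray}.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:limit}, assuming Lemma~\ref{lem:angle}]
Choose small numbers $\delta_j$ decreasing to $0$ and $\delta_j$-cutoffs $\chi_j$, and write $\lambda_{s,j}=\lambda_{s,\chi_j}$. By Lemma~\ref{lem:forms}(c), the limit $\bar c_k(s)=\lim_{j\to\infty}c_k(\lambda_{s,j})$ exists in $(0,\infty)$, and
\begin{equation}
\label{eqn:uniform}
|\log\bar c_k(s)-\log c_k(\lambda_{s,j})|\le\epsilon(\delta_j)\qquad\text{for all $k$ and $s$.}
\end{equation}
Each $c_k(\lambda_{s,j})$ is continuous in $s$ by Lemma~\ref{lem:gray}, so $\bar c_k$ is continuous too. Now fix $s$.

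(a) By spectrality, $c_k(\lambda_{s,j})$ is the total period of a finite collection of Reeb orbits of $\lambda_{s,j}$. These totals are bounded in $j$. The individual periods are bounded away from zero, because the Reeb vector fields converge uniformly to a continuous vector field without zeros. After passing to a subsequence, the number of orbits is therefore constant. By Arzel\`a--Ascoli, we can further assume that each orbit converges, with its period, to a closed orbit of $R/(1+sF)$. Each limit covers $\gamma_1$ or $\gamma_2$, so (a) follows from \eqref{eqn:periods}.

(b) Choose $L>\bar c_{k+1}(s)$, and let $\mu=\lambda+s\eta$ on $Y\setminus\gamma_1$. The Reeb trajectory of $\mu$ through a point outside $\gamma_1\cup\gamma_2$ is defined for all time and is not closed. Thickening a segment of it gives an embedded flow box
\[
B=[-1,L]\times D\subset Y\setminus\gamma_1,
\]
where $D$ is a closed disk, in which the Reeb vector field of $\mu$ is $\partial_u$ for the first coordinate $u$.

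Take a nonzero smooth function $f\ge0$ with compact support in $(-1,0)\times\op{int}(D)$. Make it so $C^1$-small that, for every $\tau\in[0,1]$, the Reeb vector field of $e^{\tau f}\mu$ has positive $u$ component throughout $B$. A trajectory of this field through $\op{supp}(f)$ then stays in $B$, with $u$ increasing, until it reaches $u=L$. This takes time greater than $L$, so the trajectory cannot be closed with period at most $L$.

For large $j$ we have $\lambda_{s,j}=\mu$ near $B$ and $c_{k+1}(\lambda_{s,j})\le L$. Proposition~\ref{prop:spectral}(c) then gives
\[
c_{k+1}(\lambda_{s,j})-c_k(\lambda_{s,j})\ge w(\lambda_{s,j},f).
\]
The right side is positive and independent of $j$, which proves (b).

(c) By \eqref{eqn:uniform} and the Weyl law for $\lambda_{s,j}$, the upper and lower limits of $\bar c_k(s)^2/(2k)$ are within a factor $e^{2\epsilon(\delta_j)}$ of $\op{vol}(Y,\lambda_{s,j})$. Let $j\to\infty$ and use Lemma~\ref{lem:forms}(b).
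\end{proof}

\subsection{The angular form}
\label{sec:angle}

It remains to construct $\alpha$. We use the classical device of averaging along the flow, over a time that tends slowly to infinity as $r\to0$.

\begin{proof}[Proof of Lemma~\ref{lem:angle}]
Let $\alpha_0=d\varphi-\theta\,dt$ on $\mathbb T$, so that $\alpha_0(R_0)=\omega-\theta$. By Cartan's formula, $\Psi_u^*\alpha_0=\alpha_0+dh_u$, with $h_u$ as in \eqref{eqn:h}. For $S>0$ put
\[
g_S=\frac1S\int_0^Sh_u\,du,\qquad
\alpha_S=\alpha_0+dg_S=\frac1S\int_0^S\Psi_u^*\alpha_0\,du.
\]
Both $h_S$ and $g_S$ are bounded independently of $S$, and $\partial_Sg_S=(h_S-g_S)/S$. There is a constant $C$ such that
\begin{equation}
\label{eqn:average}
\alpha_S(R_0)=\frac{h_S}{S},\qquad |\alpha_S|\le Ce^{CS},\qquad \alpha_S(\partial_\varphi)\ge e^{-CS}.
\end{equation}
The first relation holds because $\Psi_u$ preserves $R_0$, and the second by Gronwall's inequality. The third holds because $D\Psi_u$ multiplies $\partial_\varphi$ by $\exp\int_0^u(\partial_\varphi\omega)\circ\Psi_v\,dv$.

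Now take $S=S(r)=\sqrt{\log(1/r)}$. As $r\to0$ we have $S\to\infty$ and $re^{2CS}\to0$, and $r|S'(r)|=1/(2S)$. On $N\setminus\gamma_1$ define
\[
\alpha=\alpha_0+d\big(g_{S(r)}\big)=\alpha_S+S'(r)\,\frac{h_S-g_S}{S}\,dr.
\]
This form is closed and cohomologous to $\alpha_0$, and $\alpha(\partial_\varphi)>0$. By \eqref{eqn:polar} and \eqref{eqn:average},
\[
\alpha(R)=O(1/S)+O(re^{CS})+O(1/S^2)\longrightarrow0.
\]
Finally,
\[
X=\partial_t-\frac{\alpha_S(\partial_t)}{\alpha_S(\partial_\varphi)}\,\partial_\varphi.
\]
In the metric on $Y$, both $\partial_\varphi$ and $R-\partial_t$ have length $O(r)$. Thus $|X-R|=O(re^{2CS})\to0$.
\end{proof}

\section{Irrationality of the rotation numbers}

\begin{proof}[Proof of Theorem~\ref{thm:identities}]
The assertions are invariant under scaling $\lambda$, so assume that $T_1=1$. Let $\kappa$ be any class as in \S\ref{sec:time}, and apply Proposition~\ref{prop:limit}.

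Suppose that $T_2(s)/T_1(s)$ is rational for some $s$. By (a), all the numbers $\bar c_k(s)$ then lie in one discrete subgroup of $\R$. By (b) they grow at least linearly in $k$, which contradicts (c). So the continuous function $T_2(s)/T_1(s)$ takes only irrational values on $[0,s_0]$, and hence is constant. That is,
\begin{equation}
\label{eqn:first}
T_2\notin\Q\qquad\text{and}\qquad n=\rho\,T_2.
\end{equation}

By (a) again, the continuous function $\bar c_k(s)/(1+s\rho)$ now takes values in the countable set $\Z+\Z\,T_2$, so it is constant as well. Thus $\bar c_k(s)=(1+s\rho)\,\bar c_k(0)$ for all $k$, and (c) gives $V+2as+a\rho s^2=(1+s\rho)^2V$. Comparing the coefficients of $s$, we obtain
\begin{equation}
\label{eqn:second}
a\theta+b=\rho=a/V.
\end{equation}

If $[\gamma_1]$ were not torsion, we could take $\kappa$ to be the restriction of a class on $Y$ with value $1$ on $\gamma_1$. Then $a=0$ and $b=1$, contradicting \eqref{eqn:second}. So $[\gamma_1]$ is torsion, and by symmetry so is $[\gamma_2]$.

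Now take $\kappa$ to be a linking class of $\gamma_1$. Then $a=1$, $\rho=\rho_1$ and $n=\ell(\gamma_1,\gamma_2)$. Equations \eqref{eqn:first} and \eqref{eqn:second} give $\rho_1=1/V$ and $\ell(\gamma_1,\gamma_2)=T_2/V$. Exchanging the two orbits gives the formula for $\rho_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:identities}, the rational number $\ell(\gamma_1,\gamma_2)$ is nonzero, and $\rho_1=\ell(\gamma_1,\gamma_2)\,T_1/T_2$ is irrational. The rotation number $\theta$ of $\gamma_1$ differs from $\rho_1$ by a rational number, so it is irrational too. By \S\ref{sec:rot}, $\gamma_1$ is irrationally elliptic, and the same holds for $\gamma_2$. No positive power of $P_{\gamma_1}$ or $P_{\gamma_2}$ then has eigenvalue $1$. Since every Reeb orbit covers $\gamma_1$ or $\gamma_2$, the form $\lambda$ is nondegenerate.
\end{proof}

\end{document}
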